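# On the planar algebra of the symmetric enveloping inclusion in arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curran described the planar algebra of the symmetric enveloping inclusion of a finite-depth subfactor. We remove the finite-depth assumption. The inclusion may then have infinite index, but its box spaces carry an order, and every shaded planar tangle acts on their extended positive cones by an explicit formula. We also prove a converse. The ordered planar algebra is a complete invariant of the bimodule category of the original subfactor, up to complex conjugation and twisting by a 3-cocycle on the universal grading group. As an application we determine when two asymptotic inclusions with connected fusion graph are conjugate.

## Introduction

Let $N\subset M$ be an extremal finite-index inclusion of $II_1$ factors, and let $\mathcal C$ be the category of $M$-$M$ bimodules generated by its Jones tower. Popa [Po2, Po3] associated to it the *symmetric enveloping inclusion*
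$$\mathcal M_0=M\,\overline\otimes\,M^{op}\ \subset\ \mathcal M_1=M\boxtimes_{e_N}M^{op}.$$
Its index is the global index $I$ of $\mathcal C$, which is finite exactly when $N\subset M$ has finite depth. For AFD subfactors of finite depth it is Ocneanu's asymptotic inclusion [Oc, EK]. Building on [CJS], Curran [Cu] computed its planar algebra when $I<\infty$. His construction needs finite depth: it uses a cabling wide enough to contain every irreducible bimodule, and its normalizations involve $I$.

In infinite depth the inclusion is well understood in categorical terms. The algebra $\mathcal M_1$ is given by the Longo–Rehren construction [LR, Ma, PV], and its bimodules are related to the tube algebra [PSV]. C. Jones and Penneys [CJoP] defined a standard invariant for such inclusions as a W\*-algebra object. Planar structure in infinite index has been more limited. Burns [Bu] constructed rotations on central vectors. Penneys [Pe] constructed an action of a restricted operad on the extended positive cones of the relative commutants, and asked how strong a planar calculus can exist in infinite index.

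We show that for symmetric enveloping inclusions the whole planar operad acts. The box spaces are direct sums of matrix algebras, for a product that is not the planar one. Every tangle preserves the resulting positivity, so divergent sums have a meaning. This gives an ordered planar algebra $Sym(\mathcal C)$ with loop parameters $1$ and $I\in[1,\infty]$, and we determine exactly which tangles act without infinite sums (Theorem 3.1). Our main result, Theorem 4.1, identifies $Sym(\mathcal C)$ with the higher relative commutants of $\mathcal M_0\subset\mathcal M_1$ and their planar operations. When $I<\infty$ it recovers the planar algebra of [Cu].

We then determine what this planar algebra remembers. To our knowledge these results are new in finite depth as well. The ordered planar algebras $Sym(\mathcal C)$ and $Sym(\mathcal D)$ are isomorphic if and only if $\mathcal D$ is a 3-cocycle twist of $\mathcal C$ or of its complex conjugate (Theorem 5.3). For a large class of categories the order is preserved automatically. When $\mathcal C$ has trivial universal grading, the unordered planar algebras are isomorphic if and only if $\mathcal D$ arises by conjugating a Deligne factor of $\mathcal C$ (Theorem 6.4). Tambara–Yamagami categories show that the unordered statements need hypotheses. The closest rigidity results we know are those of Kawahigashi and Longo [KL], on uniqueness of the Longo–Rehren algebra structure on a fixed object, and of Chen, C. Jones and Penneys [CJP], who recover the Morita class of $\mathcal C$ from $M_\infty$ for non-Gamma subfactors of finite depth.

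Several ideas are borrowed. The use of central vectors in infinite index is due to Burns, and the use of extended cones to Penneys, although our cones differ from his. Our state sum is the usual one for a Frobenius algebra [FHK], applied to the Longo–Rehren algebra (see [Mü]), and our elements $p$ and $q$ are modelled on Curran's. For fusion categories, the evaluation of quantum double diagrams as two conjugate copies of one diagram is used in [Li, HLPW]. Doubling as a source of positivity is familiar from [Se].

Section 1 fixes notation and states the results we quote. Section 2 establishes the skein relations, and Section 3 uses them to define the action of tangles. Section 4 relates this action to the Jones tower. Sections 5 and 6 treat isomorphisms with and without the order.

## 1. Background and preliminaries

**Tensor categories.** By a *category* we mean a rigid C\*-tensor category with simple unit, direct sums, subobjects and countably many simple objects. We take it to be strict when convenient. Equivalences are unitary and monoidal.

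Fix representatives $\mathrm{Irr}=\mathrm{Irr}(\mathcal C)$ of the simple objects, including $1$. Let $x^\vee\in\mathrm{Irr}$ be the dual of $x$, let $d_x$ be its dimension, and put $I=\sum_x d_x^2$. A *word* $\mathbf x=x_1\cdots x_n$ in $\mathrm{Irr}$ also denotes the corresponding tensor product. We put
$$d_{\mathbf x}=\prod_i d_{x_i},\qquad \mathbf x^\vee=x_n^\vee\cdots x_1^\vee,\qquad H_{\mathbf x}=\mathcal C(1,\mathbf x).$$
The space $H_{\mathbf x}$ has inner product $\langle\alpha,\beta\rangle=\beta^*\alpha$. We write $X\preceq Y$ if there is an isometry $X\to Y$.

Let $\mathcal C_{ad}$ consist of the sums of subobjects of words $y_1y_1^\vee\cdots y_ry_r^\vee$. Say that $x,y\in\mathrm{Irr}$ have the same *degree* if $x^\vee y\in\mathcal C_{ad}$. The degrees form the *universal grading group* $U(\mathcal C)$, with $\deg z=\deg x\deg y$ whenever $z\preceq xy$ [GN]. Finiteness of $\mathrm{Irr}$ is not needed here. Indeed, if $u,v\preceq xy$ are simple, then $u\preceq xx^\vee v$, so $uv^\vee\in\mathcal C_{ad}$. This gives $x\,\mathcal C_{ad}\,x^\vee\subset\mathcal C_{ad}$, which makes the product of degrees well defined.

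For $\omega\in Z^3(U(\mathcal C),\mathbb T)$, the *twist* $\mathcal C^\omega$ is obtained by multiplying the associator by $\omega$.

**Lemma 1.1.** *The words of a given degree are directed by $\preceq$.*

*Proof.* If $\mathbf x$ and $\mathbf y$ have the same degree, there is a word $\mathbf v=y_1y_1^\vee\cdots y_ry_r^\vee$ with $1\preceq\mathbf x^\vee\mathbf y\mathbf v$. Then $\mathbf x\mathbf x^\vee\mathbf y\mathbf v$ contains $\mathbf x$. It also contains $\mathbf y$, since $1\preceq\mathbf x\mathbf x^\vee$ and $1\preceq\mathbf v$. ∎

The conjugate category $\overline{\mathcal C}$ has the same objects as $\mathcal C$ and the conjugate morphism spaces. In $\mathcal C\boxtimes\overline{\mathcal C}$ put $A_{\mathbf x}=\mathbf x\boxtimes\mathbf x$, and for a morphism $t$ of $\mathcal C$ put $[t]=t\boxtimes\bar t$. Define
$$m_{xy}^z=\Bigl(\frac{d_xd_y}{d_z}\Bigr)^{1/2}\sum_V[V]^*\ :\ A_{xy}\to A_z,$$
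where $V$ runs over a maximal family of isometries $z\to xy$ with orthogonal ranges.

**Popa's symmetric enveloping algebra.** Let $N\subset M$, $\mathcal C$ and $\mathcal M_0\subset\mathcal M_1$ be as in the introduction, and put $\mathcal H=L^2(\mathcal M_1)$. Regard $\mathcal C\boxtimes\overline{\mathcal C}$ as a full subcategory of the $\mathcal M_0$-bimodules. By extremality, its categorical dimensions are the Murray–von Neumann dimensions on either side.

**Theorem 1.2** ([Po3, Theorem 4.5], [Ma]; see [PV, Remark 2.7]). *We have $\mathcal H=\bigoplus_{x\in\mathrm{Irr}}A_x$, with $A_1=L^2(\mathcal M_0)$. The $\mathcal M_0$-bounded vectors of each $A_x$ lie in $\mathcal M_1$. On these vectors the multiplication $m$ of $\mathcal M_1$ has components $m_{xy}^z$.* ∎

Let $E:\mathcal H\to A_1$ be the projection, and let $\mathcal H^n$ be the $n$-th tensor power of $\mathcal H$ over $\mathcal M_0$. The multi-step basic construction holds in any index [EN, Bu]. It identifies the Jones tower with commutants of right actions:
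$$\mathcal M_{2k}=\mathrm{End}_{-\mathcal M_0}(\mathcal H^k),\qquad \mathcal M_{2k+1}=\mathrm{End}_{-\mathcal M_1}(\mathcal H^{k+1}).\tag{1}$$
The inclusion $\mathcal M_{2k}\subset\mathcal M_{2k+1}$ is $t\mapsto t\otimes1$. The *canonical traces* are those given by right dimension.

**Planar tangles.** As in [Jo], tangles are shaded and all distinguished intervals are unshaded. A disc with $2n$ marked points has $n$ shaded intervals, which we call its *legs*. Every tangle is a composite of the empty tangle and the following elementary ones:

- (E1) insertion of one box between two legs of another, or at either end;
- (E2) a cap closing a leg;
- (E3) a cap merging two consecutive legs;
- (E4) a cup creating a leg;
- (E5) a cup splitting a leg in two.

**Theorem 1.3** ([Jo, Theorem 4.2.1]; see also [VJoP, Section 2]). *Suppose $I<\infty$. The $n$-box space of the planar algebra of $\mathcal M_0\subset\mathcal M_1$ is the space of $\mathcal M_0$-central vectors in $\mathcal H^n$. Its involution is $J(s_1\otimes\cdots\otimes s_n)=s_n^*\otimes\cdots\otimes s_1^*$. The tangles (E1)–(E5) act respectively by insertion of a central vector, $I^{1/2}E$, $m$, $E^*$ and $I^{-1/2}m^*$.* ∎

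## 2. Skein relations

Let $\mathcal C$ be any category. Let $\mathcal W=\mathcal W(\mathcal C)$ be the strict monoidal \*-category whose objects are words, with
$$\mathcal W(\mathbf x,\mathbf y)=\mathrm{Hom}(A_{\mathbf x},A_{\mathbf y})=\mathcal C(\mathbf x,\mathbf y)\otimes\overline{\mathcal C(\mathbf x,\mathbf y)}.$$
Call a morphism *positive* if it is a finite sum of morphisms $[t]$. This is not C\*-positivity in $\mathcal W(\mathbf x,\mathbf x)$. Positive morphisms span each morphism space, and they are closed under composition, tensor product and adjoint. In
$$\mathcal W(\emptyset,\mathbf x)=H_{\mathbf x}\otimes\overline{H_{\mathbf x}}=\mathrm{End}(H_{\mathbf x})$$
they are the positive semidefinite operators, and $\langle a,b\rangle=b^*a$ is the Hilbert–Schmidt inner product.

Choose $r_x\in H_{xx^\vee}$ of norm $d_x^{1/2}$. It is unique up to a phase, so $p_x=[r_x]$ is canonical. The pair $(r_x,r_{x^\vee})$ solves the conjugate equations up to phases. Hence $(p_x,p_{x^\vee})$ solves them exactly, and is a standard solution.

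We use $p_x$ and $p_x^*$ as cups and caps. Planar diagrams in $\mathcal W$ then have isotopy invariant values, and closed diagrams may be isotoped on the sphere. A diagram with positive labels has a positive value. For $a\in\mathcal W(\emptyset,\mathbf x)$, let $a^\star\in\mathcal W(\emptyset,\mathbf x^\vee)$ be $a^*$ with all its legs bent up.

For each word define the positive element
$$q_{\mathbf x}=d_{\mathbf x}^{1/2}\,1_{H_{\mathbf x}}=d_{\mathbf x}^{1/2}\sum_\alpha[\alpha],$$
where $\alpha$ runs over an orthonormal basis of $H_{\mathbf x}$.

**Proposition 2.1.** *The following relations hold.*

1. *Short words: $q_\emptyset=1$, $q_x=0$ for a letter $x\ne1$, $q_{xx^\vee}=p_x$, and $q_{xyz^\vee}=((m_{xy}^z)^*\otimes1)p_z$.*
2. *Symmetry: rotation takes $q_{x\mathbf y}$ to $q_{\mathbf yx}$, and $q_{\mathbf x}^\star=q_{\mathbf x^\vee}$.*
3. *Fusion: $\sum_z(1\otimes p_z^*\otimes1)(q_{\mathbf xz}\otimes q_{z^\vee\mathbf y})=q_{\mathbf x\mathbf y}$. Only finitely many terms are nonzero.*
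4. *Capping: $(1\otimes\xi\otimes1)q_{\mathbf x\mathbf y\mathbf z}=(\xi q_{\mathbf y})\,q_{\mathbf x\mathbf z}$ for every $\xi\in\mathcal W(\mathbf y,\emptyset)$.*

*Proof.* In (1), the first three formulas are immediate. The last holds because $V\mapsto d_z^{-1/2}(V\otimes1)r_z$ takes the isometries defining $m_{xy}^z$ to an orthonormal basis of $H_{xyz^\vee}$. For (2), rotation and reflection in $\mathcal C$ take orthonormal bases to orthonormal bases.

By semisimplicity, the map
$$\bigoplus_zH_{\mathbf xz}\otimes H_{z^\vee\mathbf y}\to H_{\mathbf x\mathbf y},\qquad \alpha\otimes\beta\mapsto d_z^{1/2}(1\otimes r_z^*\otimes1)(\alpha\otimes\beta)$$
is unitary. This gives (3).

For (4) we may assume that $\xi=[\beta]^*$ for a unit vector $\beta\in H_{\mathbf y}$, so that $\xi q_{\mathbf y}=d_{\mathbf y}^{1/2}$. Insertion of $\beta$ is an isometry $v:H_{\mathbf x\mathbf z}\to H_{\mathbf x\mathbf y\mathbf z}$. The left side is $d_{\mathbf x\mathbf y\mathbf z}^{1/2}v^*v=d_{\mathbf y}^{1/2}q_{\mathbf x\mathbf z}$. ∎

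Define the algebraic direct sum
$$Sym_n=Sym_n(\mathcal C)=\bigoplus_{|\mathbf x|=n}\mathrm{End}(H_{\mathbf x}),$$
and let $Sym_n^+$ be its cone of positive elements.

A *network* is a finite graph embedded in the disc or the sphere, whose vertices are *dots* and *boxes*. Each box has a marked corner. In the disc, edges may end on the boundary, which has a marked interval. Every edge must have a dot at one end at least.

Thickening and shading the dots and edges gives a shaded tangle, and we call the network a *spine* of that tangle. Every tangle has a spine. Indeed, each shaded region is a disc with bands attached, so one can take a dot in that disc, a loop through each band, and an edge to each leg.

A *labelling* $\ell$ assigns a letter to each oriented edge, with opposite orientations receiving dual letters. Given inputs $a_i\in Sym_{n_i}$, read off the word of outgoing labels at each vertex. Place $q$ of that word at each dot, and the corresponding component of $a_i$ at the $i$-th box. Let $W_\ell(a_1,\dots,a_r)$ be the value of this diagram. It is positive if the inputs are positive.

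For a network $\Gamma$ on the sphere with positive inputs, put $W(\Gamma)=\sum_\ell W_\ell\in[0,\infty]$. Let $D$ be its thickening, and let $h(D)$ be the first Betti number of the shaded part. Let $D_1,\dots,D_s$ be the connected components of the union of the strings and boxes, each regarded as a diagram on its own sphere. All regions of $D_j$ are discs. It therefore has a canonical spine $\Gamma_j$, with one dot in each shaded region and one edge to each leg. The number $W(\Gamma_j)$ is finite, because every edge meets a box.

**Proposition 2.2.** *With the conventions $0\cdot\infty=0$ and $\infty^0=1$,*
$$W(\Gamma)=I^{h(D)}\prod_jW(\Gamma_j).$$
*In particular, $W(\Gamma)$ depends only on $D$ and the inputs.*

*Proof.* We use induction on the number of edges with dots at both ends. All terms are nonnegative, so sums may be rearranged. If there are no such edges, then $h(D)=0$ and the components of $\Gamma$ are the $\Gamma_j$. The formula holds because closed diagrams multiply.

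If an edge joins two distinct dots, contract it. This does not change $D$, and by the fusion relation it does not change $W(\Gamma)$.

Otherwise there is a loop at a dot. It divides the sphere into two discs. Let $\Gamma'$ and $\Gamma''$ be the parts of $\Gamma$ in these discs, each with a copy of the dot and without the loop. Fix a labelling in which the loop has label $z$, so that the dot carries $q_{\mathbf xz\mathbf yz^\vee}$.

Apply the capping relation to everything on the side containing $\mathbf y$. This splits off the value of that side and leaves $q_{\mathbf xzz^\vee}$. Capping again with $\xi=p_z^*$ leaves $d_z^2q_{\mathbf x}$. Summing over labellings gives
$$W(\Gamma)=I\cdot W(\Gamma')W(\Gamma'').$$

Up to isotopy of the sphere, the thickening $D'$ of $\Gamma'$ is obtained from $D$ by erasing the other side of the loop and shading it. The same holds for $D''$. So the components of $D$ are those of $D'$ together with those of $D''$. Also $h(D)=h(D')+h(D'')+1$. This completes the induction. ∎

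Each factor is explicit. For inputs $[\alpha_i]$ with $\alpha_i\in H_{\mathbf x_i}$, the labelling is forced, and
$$W(\Gamma_j)=\prod_{\text{edges }e}d_e^{1/2}\ \sum_\beta|\Gamma_j(\alpha,\beta)|^2.$$
Here $\beta$ runs over choices of an orthonormal basis vector at each dot, and $\Gamma_j(\alpha,\beta)$ is evaluated in $\mathcal C$.

## 3. The planar algebra

Let $\widehat{Sym}{}_n^+$ be the set of formal countable sums $\sum_ka_k$ of elements of $Sym_n^+$. We identify two such sums if they give the same value $\sum_k\langle a_k,b\rangle\in[0,\infty]$ for every $b\in Sym_n^+$. This extended cone contains $Sym_n^+$, and $\widehat{Sym}{}_0^+=[0,\infty]$.

Given a tangle $T$, choose a spine and define, for positive inputs,
$$Z_T(a_1,\dots,a_r)=\sum_\ell W_\ell(a_1,\dots,a_r)\in\widehat{Sym}{}_n^+.\tag{2}$$
Call $T$ *tame* if each shaded region is simply connected and contains at most one leg of the output disc.

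**Theorem 3.1.** *Let $\mathcal C$ be any category.*

1. *Formula (2) is independent of the spine, and extends to an action of all shaded planar tangles on the cones $\widehat{Sym}{}_n^+$. The action is spherical and takes reflection of tangles to $\star$.*
2. *A closed string counts $1$ if its interior is an empty shaded disc, and $I$ if its interior is an empty unshaded disc.*
3. *Tame tangles act multilinearly on the spaces $Sym_n$, by finite sums. If $I<\infty$, so do all tangles. If $I=\infty$, only tame tangles preserve the cones $Sym_n^+$.*

*Proof.* For $b\in Sym_n^+$, the sum $\sum_\ell\langle W_\ell,b\rangle$ is the value of the spherical network obtained by placing $b^\star$ outside the output disc. Proposition 2.2 therefore gives independence of the spine, isotopy invariance and sphericality. It also gives (2), since only the second kind of closed string increases $h$.

Extend $Z_T$ to formal sums term by term. To see that this is well defined, fix $\ell$, $b$ and positive terms of all inputs but the $i$-th. Then $a_i\mapsto\langle W_\ell(\dots,a_i,\dots),b\rangle$ is a positive functional on a single summand $\mathrm{End}(H_{\mathbf x})$. It therefore has the form $\langle a_i,c\rangle$ with $c\in Sym_{n_i}^+$. By Tonelli's theorem, the total sum depends only on the class of the $i$-th input.

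Spines of $T$ and $S$ glue to a spine of $T\circ_iS$. A labelling of the glued spine is a pair of labellings $(\ell,\ell')$ that agree along the seam. The term $W_\ell(\dots,W_{\ell'}(\dots),\dots)$ equals $W_{\ell\cup\ell'}$ for such a pair, and vanishes otherwise. Thus $Z_{T\circ_iS}=Z_T\circ_iZ_S$. The identity tangle acts as the identity because $q_{xx^\vee}=p_x$. Compatibility with reflection follows from Proposition 2.1(2). This proves (1).

For a tame tangle, take the spine with one dot in each shaded region and one edge to each leg. The inputs allow only finitely many labels on their edges. Each dot has at most one further edge, and $q$ vanishes for all but finitely many labels on it. So (2) is a finite sum. If $I<\infty$, there are only finitely many labellings of any spine.

If $T$ is not tame, its spine contains a simple cycle, or a simple path between two output legs, lying in one shaded region. Take every input to be $q_{1\cdots1}$. Label this cycle or path by $x$, and all other edges by $1$. A cycle contributes $d_x^2q_{1\cdots1}$ for each $x$. A path contributes a nonzero element in a different summand for each $x$. If $I=\infty$, the output is in neither case an element of $Sym_n^+$. ∎

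We write $Sym(\mathcal C)$ for this structure.

## 4. The Jones tower

We now show that $Sym(\mathcal C)$ is the planar algebra of the symmetric enveloping inclusion.

**Theorem 4.1.** *Let $N\subset M$ be an extremal finite-index subfactor of any depth, with bimodule category $\mathcal C$. Let $(\mathcal M_n)$ be the Jones tower of its symmetric enveloping inclusion.*

1. *$Sym_n(\mathcal C)$ is a dense subspace of the $\mathcal M_0$-central vectors in $\mathcal H^n$, and $\star=J$. The tangles (E1)–(E5) act by insertion, $E$, $m$, $E^*$ and $m^*$, where $m^*$ is taken componentwise.*
2. *With the multiplication tangle and $\star$, the space $Sym_n(\mathcal C)$ is a weakly dense \*-subalgebra of $\mathcal M_0'\cap\mathcal M_n$. The trace tangle gives the canonical trace. The components of the inclusion tangle are the matrix entries of the inclusion into $\mathcal M_0'\cap\mathcal M_{n+1}$.*
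3. *Suppose $I<\infty$. For a tangle $T$ with $n$ output legs, let $\chi(T)$ be the Euler characteristic of its shaded part. Then the spaces $Sym_n(\mathcal C)$, with the action $I^{(\chi(T)-n)/2}Z_T$, form the subfactor planar algebra of $\mathcal M_0\subset\mathcal M_1$.*

*Proof.* (1) By Theorem 1.2, $\mathcal H^n=\bigoplus_{|\mathbf x|=n}A_{\mathbf x}$. The central vectors of $A_{\mathbf x}$ are identified isometrically with $\mathcal W(\emptyset,\mathbf x)$, which gives density. A spine of an elementary tangle has only bivalent dots, apart from at most one dot of valence one or three. Parts (1) and (2) of Proposition 2.1 give the stated maps.

In particular, the cap $p_x^*=m_{xx^\vee}^1$ is $s\otimes s'\mapsto E(ss')$. Let $a,b\in A_{\mathbf x}$ be central. Applying nested caps to $Ja\otimes b$ then gives $\langle b,a\rangle$. The same identity characterizes $a^\star$, so $Ja=a^\star$.

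(2) Let $n=2k$. Bending the last $k$ legs identifies $Sym_{2k}$ with $\bigoplus_{|\mathbf x|=|\mathbf y|=k}\mathrm{Hom}(A_{\mathbf y},A_{\mathbf x})$. By (1) of Section 1, these are the finitely supported block matrices in
$$\mathcal M_0'\cap\mathcal M_{2k}=\mathrm{End}_{\mathcal M_0-\mathcal M_0}(\mathcal H^k),$$
and they are weakly dense. The multiplication tangle gives composition, and $\star$ gives the adjoint. The trace tangle gives the categorical trace, which is the canonical trace by extremality.

Let $n=2k+1$. Bending the last $k$ legs identifies $Sym_{2k+1}$ with
$$\bigoplus_{|\mathbf x|=|\mathbf y|=k}\mathrm{Hom}_{\mathcal M_0-\mathcal M_0}(A_{\mathbf y},A_{\mathbf x}\otimes\mathcal H).$$
Here we use that $\mathcal W(\mathbf y,\mathbf xz)\ne0$ for only finitely many $z$.

Take $t$ in one summand, and choose finite right Pimsner–Popa bases $(\xi_i)$ of $A_{\mathbf x}$ and $(\eta_j)$ of $A_{\mathbf y}$. Expand $t\eta_j=\sum_i\xi_i\otimes s_{ij}$. The coefficients $s_{ij}$ are bounded vectors in a finite sum of the $A_z$, so they lie in $\mathcal M_1$. Hence
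$$\tilde t=(1\otimes m)(t\otimes1):A_{\mathbf y}\otimes\mathcal H\to A_{\mathbf x}\otimes\mathcal H$$
is left multiplication by the matrix $(s_{ij})$. It is a bounded $\mathcal M_0$-$\mathcal M_1$ bimodule map. Conversely, every such map is determined by its restriction to $A_{\mathbf y}\otimes A_1$. So $t\mapsto\tilde t$ identifies $Sym_{2k+1}$ with the finitely supported block matrices in $\mathcal M_0'\cap\mathcal M_{2k+1}$.

The restriction of $\tilde t_1\tilde t_2$ is $(1\otimes m)(t_1\otimes1)t_2$, which is the value of the multiplication tangle. The central vector corresponding to $t$ is $\sum\xi_i\otimes s_{ij}\otimes J\eta_j$, so $J$ gives the adjoint matrix. For $\mathbf x=\mathbf y$ and $\xi_i=\eta_i$, the canonical trace of $\tilde t$ is $\sum_i\tau(s_{ii})$. This is the trace of $(1\otimes E)t$, which is the value of the trace tangle.

Finally, the inclusion from even to odd level takes $t$ to the map with restriction $t\otimes E^*$. The inclusion from odd to even level takes $t$ to $(1\otimes m)(t\otimes1)$. These are the two inclusion tangles.

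(3) We have $\chi(T\circ_iS)=\chi(T)+\chi(S)-n_i$, so $(\chi(T)-n)/2$ is additive under gluing. Its values on (E1)–(E5) are $0,\tfrac12,0,0,-\tfrac12$. By part (1), the rescaled action agrees with Theorem 1.3 on a generating set of tangles. ∎

**Remark 4.2.** By part (3), in finite depth the rescaled $Sym(\mathcal C)$ is Curran's planar algebra for the even part $\mathcal C$. Up to normalization, his $p$ and $q$ correspond to $\sum_xp_x$ and $\sum_{x,y,z}q_{xyz}$. In infinite depth these sums lie only in the extended cones.

## 5. Order isomorphisms

An *isomorphism* $\Phi:Sym(\mathcal C)\to Sym(\mathcal D)$ is a family of linear bijections $Sym_n(\mathcal C)\to Sym_n(\mathcal D)$ commuting with $\star$ and with the tame tangles. It is an *order isomorphism* if it maps the positive cones onto the positive cones.

The $A_x$ are exactly the irreducible subbimodules of $\mathcal H$, and each $W_\ell$ is built from components of $E$, $m$ and their adjoints. Conjugate symmetric enveloping inclusions therefore have isomorphic planar algebras. The order uses in addition the decomposition $\mathcal M_0=M\overline\otimes M^{op}$.

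**Lemma 5.1.** *Isomorphisms $\Phi$ correspond to strict monoidal \*-isomorphisms $F:\mathcal W(\mathcal C)\to\mathcal W(\mathcal D)$ that take letters to letters and preserve the elements $q_{\mathbf x}$. Each $\Phi$ is unitary, and the induced bijection of letters preserves dimensions and fusion rules.*

*Proof.* The empty tangle shows that $\Phi$ is the identity on $Sym_0=\mathbb C$. The inner product is obtained from $\star$ and a tame tangle, so $\Phi$ is unitary.

The $p_x$ are the minimal idempotents of $Sym_2$ for the multiplication tangle. Thus $\Phi p_x=p_{x'}$ for a bijection $x\mapsto x'$. This bijection commutes with duals, by rotation. It preserves dimensions, since $\|p_x\|=d_x$.

Attaching $p_{x_i}$ to the $i$-th leg, for every $i$, is a tame operation that projects onto $\mathcal W(\emptyset,\mathbf x)$. Hence $\Phi$ maps this summand onto $\mathcal W(\emptyset,\mathbf x')$. Comparing dimensions shows that the fusion rules agree.

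Define $F$ using $\mathcal W(\mathbf x,\mathbf y)\cong\mathcal W(\emptyset,\mathbf y\mathbf x^\vee)$. Composition and tensor product are given by tame tangles, and the adjoint is given by $\star$. So $F$ is a strict monoidal \*-isomorphism. The functional $a\mapsto\langle a,q_{\mathbf x}\rangle$ on $\mathcal W(\emptyset,\mathbf x)$ comes from the tame tangle joining all legs in one shaded disc. Hence $Fq_{\mathbf x}=q_{\mathbf x'}$.

Conversely, any such $F$ commutes with $\star$ and with every $W_\ell$. ∎

In particular, an order isomorphism commutes with all tangles on the extended cones. If $I<\infty$, every isomorphism commutes with all tangles. From now on we use $x\mapsto x'$ to identify the letters, and hence the grading groups, of $\mathcal C$ and $\mathcal D$.

The next lemma lifts a functor that is defined only up to phases. For fusion categories, the role of $H^3$ as the ambiguity of a graded associator is familiar from [ENO].

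**Lemma 5.2.** *Suppose that on every morphism space $F=u\otimes\bar u$ for some linear map $u:\mathcal C(\mathbf x,\mathbf y)\to\mathcal D(\mathbf x,\mathbf y)$. Then $\mathcal D\simeq\mathcal C^\omega$ for some $\omega\in Z^3(U(\mathcal C),\mathbb T)$.*

*Proof.* On each nonzero morphism space, the possible maps $u$ form a circle. We first choose them so that they form a \*-functor $G$.

Consider finitely many words of one degree. By Lemma 1.1 there are isometries $V_{\mathbf x}:\mathbf x\to\mathbf w$ into a common word. On $\mathcal C(\mathbf w,\mathbf w)$ choose $u=\phi$ with $\phi(1)=1$. Then $F(t\boxtimes\bar1)=\phi(t)\boxtimes\bar1$, so $\phi$ is a \*-isomorphism.

Choose $V'_{\mathbf x}$ with $[V'_{\mathbf x}]=F[V_{\mathbf x}]$. Two C\*-positive operators that differ by a phase are equal. Hence $V'_{\mathbf x}$ is an isometry and $V'_{\mathbf x}V_{\mathbf x}'^*=\phi(V_{\mathbf x}V_{\mathbf x}^*)$. It follows that
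$$G(t)=V_{\mathbf y}'^*\,\phi(V_{\mathbf y}tV_{\mathbf x}^*)\,V'_{\mathbf x},\qquad t\in\mathcal C(\mathbf x,\mathbf y),$$
is a \*-functor on these words, with $[Gt]=F[t]$.

There are no nonzero morphisms between different degrees. Each functor axiom is a closed condition on finitely many of the circles. By compactness of their product, $G$ can be chosen on all words at once.

Next we construct a monoidal structure. Let $P=(\mathbf x_1,\mathbf x_2)$ and $Q=(\mathbf y_1,\mathbf y_2)$, with both spaces $\mathcal C(\mathbf x_i,\mathbf y_i)$ nonzero. Since $F$ is monoidal, there is a single phase $\lambda(P,Q)$ such that
$$G(s\otimes t)=\lambda(P,Q)\,Gs\otimes Gt$$
for all $s,t$ in these spaces. If $Q\preceq R$ in each coordinate, composing with isometries gives $\lambda(P,R)=\lambda(P,Q)\lambda(Q,R)$.

Fix a pair $P_0$ in each bidegree, and put
$$j(P)=\lambda(P_0,R)/\lambda(P,R)\qquad\text{for }R\succeq P,P_0.$$
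By Lemma 1.1 and the preceding identity, this does not depend on $R$, and $\lambda(P,Q)=j(Q)/j(P)$. Thus the scalars $j(\mathbf x,\mathbf y)$ define a natural unitary $G\mathbf x\otimes G\mathbf y\to G(\mathbf x\mathbf y)$.

Finally, put
$$\omega(\mathbf x,\mathbf y,\mathbf z)=\frac{j(\mathbf x,\mathbf y\mathbf z)\,j(\mathbf y,\mathbf z)}{j(\mathbf x\mathbf y,\mathbf z)\,j(\mathbf x,\mathbf y)}.$$
This is the ratio of two natural isomorphisms. By naturality for isometries, it is unchanged when the three words are enlarged. By Lemma 1.1 it therefore depends only on their degrees. It satisfies the cocycle identity because it is a coboundary on the monoid of words. After multiplying $j$ by a function of the degrees, we may assume that $\omega$ is normalized.

The definition of $\omega$ says that $(G,j)$ is monoidal for the associator of $\mathcal C^\omega$. It is fully faithful and its image contains every letter. It therefore extends to an equivalence $\mathcal C^\omega\to\mathcal D$. ∎

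**Theorem 5.3.** *For arbitrary categories $\mathcal C$ and $\mathcal D$, there is an order isomorphism $Sym(\mathcal C)\to Sym(\mathcal D)$ if and only if*
$$\mathcal D\simeq\mathcal C^\omega\quad\text{or}\quad\mathcal D\simeq\overline{\mathcal C}^{\,\omega}$$
*for some $\omega\in Z^3(U(\mathcal C),\mathbb T)$.*

*Proof.* An equivalence induces an order isomorphism. Twisting changes the tensor product of morphisms between left-bracketed words by phases depending only on the words. These phases cancel in $s\boxtimes\bar t$, so twisting changes neither $\mathcal W$, its positive morphisms, nor $q$. The flip
$$\kappa:\mathcal W(\mathcal C)\to\mathcal W(\overline{\mathcal C}),\qquad s\boxtimes\bar t\mapsto\bar t\boxtimes s,$$
takes $[t]$ to $[\bar t]$ and preserves $q$. It is therefore an order isomorphism too. This proves sufficiency.

Conversely, let $\Phi$ be an order isomorphism. On each $\mathrm{End}(H_{\mathbf x})$ it preserves the extreme rays of the positive cone and the Hilbert–Schmidt inner product. It thus induces a bijection of rank-one projections preserving transition probabilities. By Wigner's theorem [Ba], such a bijection is implemented by a unitary or an antiunitary. After bending legs, we have $F[t]=[ut]$ on every morphism space, with $u$ linear or antilinear. In dimension one we may take either type.

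We claim that all morphism spaces of dimension at least two have the same type. Take two of them, with maps $u_1$ and $u_2$. Let $u$ be the map on the morphism space containing their tensor product. Then
$$[u(t_1\otimes t_2)]=[u_1t_1\otimes u_2t_2].$$
An injective linear map and an injective antilinear map cannot be pointwise proportional in dimension at least two, as one sees from $e_1$, $e_2$, $e_1+e_2$ and $e_1+ie_2$. Fixing $t_2\ne0$ shows that $u$ and $u_1$ have the same type. Likewise $u$ and $u_2$ have the same type, which proves the claim.

If the common type is linear, apply Lemma 5.2 to $F$. Otherwise apply it to $F\kappa^{-1}$. ∎

## 6. Isomorphisms of asymptotic inclusions

Now let $\Phi:Sym(\mathcal C)\to Sym(\mathcal D)$ be any isomorphism. Let $\mathcal E(\mathcal C)\subset\mathcal C\boxtimes\overline{\mathcal C}$ consist of the sums of subobjects of the $A_{\mathbf x}$. By Lemma 1.1, its simple objects are the $(x,y)=x\boxtimes y$ with $\deg x=\deg y$.

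The functor $F$ extends to an equivalence $\mathcal E(\mathcal C)\to\mathcal E(\mathcal D)$. It induces a permutation $f$ of these pairs, which preserves fusion rules, dimensions and degrees, and fixes every $(x,x)$. Put $K=\mathrm{Irr}(\mathcal C_{ad})$. Then $f$ preserves $K\times K$.

**Proposition 6.1.** *If $f(K\times1)=K\times1$, then $\Phi$ is an order isomorphism and $\mathcal D$ is a twist of $\mathcal C$. In general, $\mathcal D$ is determined up to twisting by $\mathcal C$ and the set $f^{-1}(K\times1)$.*

*Proof.* A *ladder* on $X_1\cdots X_n$ is an endomorphism obtained by applying successively morphisms $t_i:a_{i-1}X_i\to X_ia_i$, tensored with identities. Here $a_0=a_n=1$, and the *rungs* $a_i$ are simple objects.

The algebra $\mathcal C(\mathbf x,\mathbf x)$ is spanned by ladders with rungs in $K$. Indeed, for $a\in K$, a morphism $axY\to xY$ corresponds to a morphism $x^\vee ax\to YY^\vee$. The latter is a sum of morphisms factoring through simple objects $b\in K$. Bending back expresses the original morphism as a sum of composites of morphisms $ax\to xb$ and $bY\to Y$. The claim follows by induction on the length of the word.

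In $\mathcal E(\mathcal C)$ we have
$$\mathrm{Hom}\bigl((a,1)A_x,\,A_x(b,1)\bigr)=\mathcal C(ax,xb)\boxtimes\bar1.$$
Hence the ladders on $A_{\mathbf x}$ with rungs in $K\times1$ span exactly $\mathcal C(\mathbf x,\mathbf x)\boxtimes\bar1$. If $f$ preserves $K\times1$, then $F$ maps this algebra onto $\mathcal D(\mathbf x,\mathbf x)\boxtimes\bar1$.

The algebra $\mathcal C(\mathbf x,\mathbf x)$ acts on $H_{\mathbf x}$ as all of $\mathrm{End}(H_{\mathbf x})$. So the unitary $\Phi$ on $H_{\mathbf x}\otimes\overline{H_{\mathbf x}}$ conjugates $\mathrm{End}(H_{\mathbf x})\otimes1$ onto the corresponding algebra for $\mathcal D$. It is therefore of the form $u\otimes\bar v$ with $u,v$ unitary. Since it preserves $q_{\mathbf x}$, we have $uv^*=1$. Thus $\Phi$ is an order isomorphism, and Lemma 5.2 applies.

If two isomorphisms $\Phi_1,\Phi_2$ out of $Sym(\mathcal C)$ give the same set $f^{-1}(K\times1)$, apply the first assertion to $\Phi_2\Phi_1^{-1}$. ∎

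It remains to study $f$, which is a question about fusion rules. Below, equality and commutation of objects are understood in the fusion ring. Let $K_x\subset K$ be the set of simple summands of $x^\vee x$.

**Definition 6.2.** A *shear* of $\mathcal C$ is a map $\theta:K\to K$ such that:

1. each $\theta(a)$ is invertible and commutes with every element of $K$;
2. $\theta(c)=\theta(a)\theta(b)$ whenever $c\preceq ab$;
3. $\theta(K_x)\subset K_x$ for all $x\in\mathrm{Irr}(\mathcal C)$.

We call $\mathcal C$ *shear-free* if its only shear is the constant map $1$.

By condition (2), this holds if $U(\mathcal C_{ad})$ is trivial, and in particular if $U(\mathcal C)$ is trivial. By condition (3), it also holds if no invertible $g\ne1$ satisfies $xg=x$ for a simple object $x$.

The conclusion of the next lemma is analogous to the description of groups with the same holomorph as a finite perfect group [CD].

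**Lemma 6.3.** *Suppose that $\mathcal C$ is shear-free. There are commuting subsets $K_+,K_-\subset K$, closed under fusion and duals, such that every $a\in K$ is uniquely a product $a_+a_-$ with $a_\pm\in K_\pm$, and*
$$f(a,b)=(a_+b_-,\,a_-b_+).$$

*Proof.* The set $K_x\times K_x$ consists of the simple summands of $(x,x)^\vee(x,x)$, so $f$ preserves it. This property, and the others we use, persist when $f$ is composed on either side with the interchange of coordinates.

Write
$$f(a,1)=(\alpha a,\beta a),\qquad f(1,a)=(\gamma a,\delta a).$$
Let $B_1,B_2,C_1,C_2$ be the images of $\alpha,\beta,\gamma,\delta$. Each of these four maps preserves the sets $K_x$ and the relation $c\preceq ab$. Since $(a,1)$ and $(1,b)$ commute, $B_i$ commutes with $C_i$. Since $f$ fixes the diagonal,
$$a=\alpha a\cdot\gamma a=\beta a\cdot\delta a.\tag{3}$$

We first show that $L=f(K\times1)$ equals $B_1\times B_2$. Write $(\alpha a,1)=f(\sigma a,\theta a)$. Every summand of $(\alpha a,1)(\alpha a,1)^\vee$ occurs in $(\alpha a,\beta a)(\alpha a,\beta a)^\vee$, and so lies in $L$. Applying $f^{-1}$ shows that $1$ is the only summand of $\theta a\cdot(\theta a)^\vee$. Thus $\theta a$ is invertible.

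The object $(\alpha a,1)$ commutes with every $f(1,b)$, so $\theta a$ commutes with every $b$. The map $\theta$ also preserves the sets $K_x$ and the relation $c\preceq ab$. It is therefore a shear, and hence trivial. So $(\alpha a,1)\in L$. Then $(1,\beta a)\in L$ as well, since it is a summand of $(\alpha a,1)^\vee(\alpha a,\beta a)$.

This proves $L=B_1\times B_2$. By symmetry, $f(1\times K)=C_1\times C_2$. All four sets are consequently closed under fusion and duals.

Each element of $K\times K$ is uniquely a product of an element of $f(K\times1)$ and one of $f(1\times K)$. Hence (3) gives the unique factorizations of $a$ in $B_1C_1$ and in $B_2C_2$. In particular, for $c\in C_2$ and $c'\in C_1$,
$$f(c,1)=(\alpha c,1),\qquad f(1,c)=(\gamma c,c),$$
$$f(c',1)=(1,\beta c'),\qquad f(1,c')=(c',\delta c').$$

Comparing dimensions in $f(1,c)=(\gamma c,c)$ shows that $\gamma c$ is invertible. The two formulas on the left show that $cc'=c'c$. Applying $f$ to $(1,c)(1,c')=(1,c')(1,c)$ then gives $\gamma c\cdot c'=c'\cdot\gamma c$. Since $\gamma c\in C_1$, it also commutes with $B_1$, and hence with all of $K$.

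Therefore $\gamma\circ\delta$ is a shear, and so is trivial. By (3), $C_2\subset B_1$. Interchanging coordinates gives $B_1\subset C_2$, $C_1\subset B_2$ and $B_2\subset C_1$. Put $K_+=B_1=C_2$ and $K_-=C_1=B_2$. Uniqueness in (3) gives $\alpha a=\delta a=a_+$ and $\beta a=\gamma a=a_-$. ∎

**Theorem 6.4.** *Let $\mathcal C$ be shear-free, and let $\mathcal D$ be any category.*

1. *An isomorphism $Sym(\mathcal C)\to Sym(\mathcal D)$ determines subcategories $\mathcal C_\pm\subset\mathcal C_{ad}$ with*
$$\mathcal C_{ad}\simeq\mathcal C_+\boxtimes\mathcal C_-,\qquad \mathcal D_{ad}\simeq\mathcal C_+\boxtimes\overline{\mathcal C_-}.$$
*These subcategories determine $\mathcal D$ up to twisting.*
2. *Suppose that $\mathcal C_{ad}$ is not a Deligne product of two nontrivial categories. Then every isomorphism preserves the order. Hence $Sym(\mathcal C)\cong Sym(\mathcal D)$ if and only if $\mathcal D$ is a twist of $\mathcal C$ or of $\overline{\mathcal C}$.*
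3. *Suppose that $U(\mathcal C)$ is trivial, in which case $\mathcal C$ is automatically shear-free. Then $Sym(\mathcal C)\cong Sym(\mathcal D)$ if and only if $\mathcal C\simeq\mathcal C_+\boxtimes\mathcal C_-$ and $\mathcal D\simeq\mathcal C_+\boxtimes\overline{\mathcal C_-}$ for some categories $\mathcal C_\pm$.*

*Proof.* Let $\mathcal C_\pm$ and $\mathcal D_\pm$ be the subcategories with simple objects $K_\pm$. Restrict $F$ to the subcategories with simple objects $K_+\times1$, $K_-\times1$, $K\times1$ and $K_+\times K_-$. By Lemma 6.3 we obtain
$$\mathcal C_+\simeq\mathcal D_+,\qquad \mathcal C_-\simeq\overline{\mathcal D_-},\qquad \mathcal C_{ad}\simeq\mathcal D_+\boxtimes\overline{\mathcal D_-},\qquad \mathcal C_+\boxtimes\overline{\mathcal C_-}\simeq\mathcal D_{ad}.$$
Since $f^{-1}(K\times1)=K_+\times K_-$, Proposition 6.1 completes the proof of (1).

In (2), one of $K_\pm$ is trivial. Thus $\Phi$ or $\Phi\kappa^{-1}$ satisfies the hypothesis of Proposition 6.1, and $\Phi$ preserves the order. Now apply Theorem 5.3.

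In (3), necessity follows from (1). For sufficiency, the morphism spaces of $\mathcal W(\mathcal C_+\boxtimes\mathcal C_-)$ and the elements $q$ are tensor products of those of the two factors. Hence $\mathrm{id}\otimes\kappa$ gives an isomorphism by Lemma 5.1. ∎

The *fusion graph* joins $(x,y)$ to $z$ when $z\preceq xy$. It is connected exactly when $U(\mathcal C)$ is trivial.

**Corollary 6.5.** *Consider two finite-depth inclusions of AFD $II_1$ factors, with bimodule categories $\mathcal C$ and $\mathcal D$. Suppose that $\mathcal C$ has connected fusion graph. Their asymptotic inclusions are conjugate if and only if*
$$\mathcal C\simeq\mathcal C_+\boxtimes\mathcal C_-\quad\text{and}\quad\mathcal D\simeq\mathcal C_+\boxtimes\overline{\mathcal C_-}$$
*for some unitary fusion categories $\mathcal C_\pm$, either of which may be trivial.*

*Proof.* The asymptotic inclusions are conjugate to the symmetric enveloping inclusions [Po2]. They are AFD and of finite depth, so by [Po1] they are conjugate exactly when their planar algebras are isomorphic. Apply Theorems 4.1(3) and 6.4(3). ∎

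**Example 6.6.** The shear-free hypothesis cannot be dropped from Theorem 6.4(2). Let $\Lambda$ be an abelian group of odd order, let $\psi$ be a nondegenerate symmetric bicharacter, and let $\nu=\pm|\Lambda|^{-1/2}$. The Tambara–Yamagami category $TY(\Lambda,\psi,\nu)$ has simple objects $\Lambda\cup\{\rho\}$ and multiplicity-free fusion rules. For the standard fusion isometries, its nontrivial associator entries are $\psi(a,b)$ on $(a,\rho,b)$, $\psi(a,b)$ on the summand $b$ of $(\rho,a,\rho)$, and $\nu\,\psi(a,b)^{-1}$ on $(\rho,\rho,\rho)$. These categories are classified by $\nu$ and the isometry class of $\psi$ [TY].

With the product fusion isometries, $\mathcal E(TY(\Lambda,\psi,\nu))$ is the standard form of $TY(\Lambda^2,\psi\times\bar\psi,|\Lambda|^{-1})$. In the coordinates $(a,b)=(s+t,s-t)$, its bicharacter is
$$\bigl((s,t),(s',t')\bigr)\mapsto\psi(s,t')^2\,\psi(s',t)^2.$$

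Given two bicharacters $\psi_1$ and $\psi_2$, nondegeneracy provides $\phi\in\mathrm{Aut}(\Lambda)$ with $\psi_2(s,\phi t)=\psi_1(s,t)$. The map $(s,t)\mapsto(s,\phi t)$ is an isometry fixing the diagonal pointwise. It gives an equivalence of the categories $\mathcal E$ that fixes each $A_x$ and preserves the standard fusion isometries. This equivalence preserves every $m_{xy}^z$, and hence every $q_{\mathbf x}$ by Proposition 2.1. Thus $Sym(TY(\Lambda,\psi,\nu))$ depends only on $\Lambda$.

Now take $\Lambda=\mathbb Z/5$ and $\psi_k(a,b)=e^{2\pi i\,kab/5}$. The adjoint subcategory is $\mathrm{Vec}_{\mathbb Z/5}$, which has no nontrivial Deligne factorization. Twisting changes only the sign of $\nu$. Equivalence and conjugation multiply $k$ by a square, since $-1$ is a square modulo $5$. So $k=1$ and $k=2$ give planar algebras that are isomorphic but, by Theorem 5.3, not order isomorphic.

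**Remark 6.7.** Theorems 3.1, 4.1 and 5.3 place no restriction on depth or fusion rules. For unordered isomorphisms outside cases (2) and (3) of Theorem 6.4, Proposition 6.1 reduces the classification to deciding which sets $f^{-1}(K\times1)$ occur. We have not determined these sets in general.

## References

[Ba] V. Bargmann, *Note on Wigner's theorem on symmetry operations*, J. Math. Phys. 5 (1964).

[Bu] M. Burns, *Subfactors, planar algebras and rotations*, arXiv:1111.1362.

[CD] A. Caranti and F. Dalla Volta, *Groups that have the same holomorph as a finite perfect group*, arXiv:1612.03573.

[CJP] Q. Chen, C. Jones and D. Penneys, *A categorical Connes' $\chi(M)$*, arXiv:2111.06378.

[CJoP] C. Jones and D. Penneys, *Realizations of algebra objects and discrete subfactors*, arXiv:1704.02035.

[CJS] S. Curran, V. F. R. Jones and D. Shlyakhtenko, *On the symmetric enveloping algebra of planar algebra subfactors*, arXiv:1105.1721.

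[Cu] S. Curran, *On the planar algebra of Ocneanu's asymptotic inclusion*, arXiv:1205.2811.

[EK] D. Evans and Y. Kawahigashi, *On Ocneanu's theory of asymptotic inclusions for subfactors, topological quantum field theories and quantum doubles*, Internat. J. Math. 6 (1995).

[EN] M. Enock and R. Nest, *Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras*, J. Funct. Anal. 137 (1996).

[ENO] P. Etingof, D. Nikshych and V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010).

[FHK] M. Fukuma, S. Hosono and H. Kawai, *Lattice topological field theory in two dimensions*, Comm. Math. Phys. 161 (1994).

[GN] S. Gelaki and D. Nikshych, *Nilpotent fusion categories*, Adv. Math. 217 (2008).

[HLPW] L. Huang, Z. Liu, S. Palcoux and J. Wu, *Complete positivity of comultiplication and primary criteria for unitary categorification*, arXiv:2210.00792.

[Jo] V. F. R. Jones, *Planar algebras, I*, arXiv:math/9909027.

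[KL] Y. Kawahigashi and R. Longo, *Classification of two-dimensional local conformal nets with $c<1$ and 2-cohomology vanishing for tensor categories*, arXiv:math-ph/0304022.

[Li] Z. Liu, *Quon language: surface algebras and Fourier duality*, Comm. Math. Phys. 366 (2019).

[LR] R. Longo and K.-H. Rehren, *Nets of subfactors*, Rev. Math. Phys. 7 (1995).

[Ma] T. Masuda, *Generalization of Longo–Rehren construction to subfactors of infinite depth and amenability of fusion algebras*, J. Funct. Anal. 171 (2000).

[Mü] M. Müger, *From subfactors to categories and topology II*, arXiv:math/0111205.

[Oc] A. Ocneanu, *Quantized groups, string algebras and Galois theory for algebras*, London Math. Soc. Lecture Note Ser. 136 (1988).

[Pe] D. Penneys, *A planar calculus for infinite index subfactors*, arXiv:1110.3504.

[Po1] S. Popa, *Classification of amenable subfactors of type II*, Acta Math. 172 (1994).

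[Po2] S. Popa, *Symmetric enveloping algebras, amenability and AFD properties for subfactors*, Math. Res. Lett. 1 (1994).

[Po3] S. Popa, *Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T*, Doc. Math. 4 (1999).

[PSV] S. Popa, D. Shlyakhtenko and S. Vaes, *Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions*, arXiv:1511.07329.

[PV] S. Popa and S. Vaes, *Representation theory for subfactors, $\lambda$-lattices and C\*-tensor categories*, arXiv:1412.2732.

[Se] P. Selinger, *Dagger compact closed categories and completely positive maps*, Electron. Notes Theor. Comput. Sci. 170 (2007).

[TY] D. Tambara and S. Yamagami, *Tensor categories with fusion rules of self-duality for finite abelian groups*, J. Algebra 209 (1998).

[VJoP] V. F. R. Jones and D. Penneys, *The embedding theorem for finite depth subfactor planar algebras*, arXiv:1007.3173.
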